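\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\et}{{\textnormal{\'et}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title[Brauer groups of squares of CM elliptic curves]{Transcendental Brauer groups of squares of CM elliptic curves: a short proof}
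\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve with complex multiplication over a number field. Newton determined the transcendental Brauer group of $E\times E$ when the endomorphism ring is a maximal order. We prove her theorem by applying one elementary fact about $2\times2$ matrices twice: to a generator of the endomorphism ring, and to a Galois element that conjugates it. The proof covers every prime, including $2$, and every order. We also give short proofs, free of machine computation, of her two theorems on $\Kum(E\times E)$ over $\bbQ$.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer group $\Br(X)=H^2_{\et}(X,\bbG_m)$ of a smooth projective variety $X$ over a number field $L$ constrains its rational points. Manin \cite{Manin} paired it with the adelic points by summing local invariants. The points orthogonal to the whole group form a closed set with
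\[X(L)\subset X(\bbA_L)^{\Br(X)}\subset X(\bbA_L),\]
so weak approximation fails whenever the second inclusion is strict. Classes that vanish over $\overline L$ are called algebraic and form a subgroup $\Br_1(X)$. The others are called transcendental. They are harder to find, but the examples of Harari \cite{Harari} and Wittenberg \cite{Wittenberg} show that they cannot be ignored.

For a product of two elliptic curves, Skorobogatov and Zarhin \cite{SZ} expressed $\Br/\Br_1$ in terms of Galois-equivariant maps between torsion subgroups. Ieronymou and Skorobogatov \cite{IS} applied this to diagonal quartic surfaces. Newton \cite{Newton} applied it to $E\times E$, where $E/L$ has complex multiplication by the maximal order $\cO_K$ of an imaginary quadratic field $K$. Bounds for non-maximal orders were later deduced from her result by Balestrieri, Johnson and Newton \cite{BJN}.

Our purpose is to give a simpler proof of Newton's theorem. We allow $E/L$ to have complex multiplication by any order $\cO\subset K$, of discriminant $\Delta$. For a prime $\ell$, let $m(\ell)$ be the largest $k$ such that the absolute Galois group $\Gamma_{KL}$ acts on $E_{\ell^k}$ by scalars in $\bbZ/\ell^k$. For $\cO=\cO_K$ this is the integer that Newton defines through the Gr\"ossencharacter (Lemma~\ref{lem:m}). Put $\varepsilon=1$ if $\ell=2$ and $2\mid\Delta$, and $\varepsilon=0$ otherwise.

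\begin{theorem}\label{thm:main}
Let $\ell$ be any prime and let $m=m(\ell)$. Then
\[
\left(\frac{\Br(E\times E)}{\Br_1(E\times E)}\right)_{\ell^\infty}\cong
\begin{cases}
(\bbZ/\ell^m)^2&\text{if }K\subset L,\\
\bbZ/2^m\times\bbZ/2&\text{if }K\not\subset L,\ \ell=2\text{ and }E_2=E_2(L),\\
\bbZ/\ell^m&\text{otherwise.}
\end{cases}
\]
This group equals
\[
\frac{\Br(E\times E)_{\ell^k}}{\Br_1(E\times E)_{\ell^k}}
=\frac{\End_{\Gamma_L}E_{\ell^k}}{(\cO/\ell^k)^{\Gamma_L}}
\]
for all $k\geq m$, except that $k\geq m+1$ is needed when $K\not\subset L$, $\varepsilon=1$, $m\geq1$ and $E_2\neq E_2(L)$. If $K\not\subset L$, the factor $\bbZ/\ell^m$ is generated by any $\tau\in\Gamma_L\setminus\Gamma_{KL}$, viewed as an endomorphism of $E_{\ell^{m+\varepsilon}}$.
\end{theorem}

For $\cO=\cO_K$ this is Theorem~1.1 of \cite{Newton} together with its versions for all primes, Theorems~2.8 and~2.13.\footnote{We follow the numbering of the arXiv version that includes the corrigendum. In the journal these are Theorems~2.5 and~2.9.} One torsion level at $\ell=2$ differs from the statement printed there; see Example~\ref{ex:i}.

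The difficulty lies in the case $K\not\subset L$. Newton first computes the $\Gamma_{KL}$-invariants of $\Br(\overline E\times\overline E)$ with explicit matrices. She passes to the $\Gamma_L$-invariants using five valuation criteria and a counting argument. She then locates the transcendental Brauer group inside these invariants, with a further calculation at~$2$. Another method splits endomorphisms of $E_{\ell^k}$ into $\cO$-linear and antilinear parts \cite[\S3]{IS}, \cite[\S2.1]{AN}, but this splitting fails when $\ell\mid\Delta$.

We start instead from $\tau$, and never compute the invariants of $\Br(\overline E\times\overline E)$. For odd $\ell$, ramified or not, the argument is as follows. An equivariant endomorphism of $E_{\ell^k}$ commutes with $\tau$. Since $\tau$ is not scalar modulo $\ell$, the endomorphism has the form $a+b\tau$. Such a map lies in $\cO/\ell^k$ exactly when $b=0$, and it commutes with $\Gamma_{KL}$ exactly when $\ell^mb=0$. This gives $\bbZ/\ell^m$ once $k\geq m$. The same method works at $2$, with $(\tau-1)/2$ in place of $\tau$ if $E_2=E_2(L)$.

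The description of the centraliser of a non-scalar $2\times2$ matrix is classical. The closest earlier use of it is by V\'arilly-Alvarado and Viray \cite[\S5]{VAV}, who describe $\End_{\Gamma_L}E_n$ through conditions on division fields; we do not need their structure theorem. The non-commutation of complex conjugation with $\cO$ is exploited at prime level in \cite[\S4]{SZ}. That $\tau$ supplies a generator is due to Newton, and our treatment of $K\subset L$ is a condensed form of hers. No result of \cite{Newton} is assumed.

We also reprove the other two theorems in the introduction of \cite{Newton}. For $c\in\bbQ^\times$, write $E^c$ for the curve $y^2=x^3+2c^3$.

\begin{theorem}[Newton]\label{thm:Q}
Let $E/\bbQ$ have complex multiplication by $\cO_K$. There is a transcendental class of odd order in $\Br(E\times E)$ if and only if $E\cong E^c$ for some $c$. In that case $X=\Kum(E\times E)$ satisfies $\Br_1(X)=\Br(\bbQ)$ and
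\[\Br(X)/\Br(\bbQ)=\Br(X)_3/\Br(\bbQ)_3=\Br(E\times E)_3/\Br_1(E\times E)_3\cong\bbZ/3.\]
\end{theorem}

For every $c$, this surface $X$ has the affine model $u^2=(x^3+2)(t^3+2)$, on which lies the point $R_0$ with $(x,t,u)=(0,0,2)$.

\begin{theorem}[Newton]\label{thm:BM}
Let $\cA\in\Br(X)_3\setminus\Br(\bbQ)$, adjusted by a constant so that $\cA(R_0)=0$. The evaluation map $\ev_{\cA,v}:X(\bbQ_v)\to\Br(\bbQ_v)_3$ is onto for $v=3$ and vanishes at all other places. Hence
\[X(\bbA_\bbQ)^{\Br(X)}=\ev_{\cA,3}^{-1}(0)\times\prod_{v\neq3}X(\bbQ_v)\subsetneq X(\bbA_\bbQ).\]
\end{theorem}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:ex} evaluates $m(\ell)$ for some curves over $\bbQ$. Theorems~\ref{thm:Q} and~\ref{thm:BM} are proved in Sections~\ref{sec:Kum} and~\ref{sec:BM}.

\subsection{Notation}
The following symbols are used throughout.

\smallskip
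\begin{tabular}{ll}
$\Gamma_F$ & the absolute Galois group of a field $F$\\
$\overline E$ & the curve $E$ over $\overline L$, so that $\End\overline E=\cO$\\
$\alpha$ & the element $(\Delta+\sqrt\Delta)/2$, so that $\cO=\bbZ\oplus\bbZ\alpha$\\
$G_n$, $G_{\ell^\infty}$ & the $n$-torsion and $\ell$-primary subgroups of an abelian group $G$\\
$E_n$, $E_n(F)$ & the groups $E(\overline L)_n$ and $E(F)_n$\\
$T$ & the $\ell$-adic Tate module of $E$, so that $E_{\ell^k}=T/\ell^kT$\\
$\Kum(A)$ & the minimal resolution of $A/\{\pm1\}$, for an abelian surface $A$.
\end{tabular}

\section{Computing the transcendental Brauer group}\label{sec:main}

\subsection{Preliminaries}
Fix a prime $\ell$. We first match our definition of $m=m(\ell)$ with Newton's. For $\cO=\cO_K$, let $\psi$ be the Gr\"ossencharacter of $E$ over $KL$. If $\frq\nmid\ell$ is a prime of $KL$ of good reduction, then $\psi(\frq)\in\cO_K$ generates the ideal $N_{KL/K}\frq$, and Frobenius at $\frq$ acts on each $E_{\ell^k}$ as $\psi(\frq)$; see \cite[Ch.~4, \S1]{Lang}.

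\begin{lemma}\label{lem:m}
The integer $m(\ell)$ is finite. If $\cO=\cO_K$, it is the largest $k$ such that $\psi(\frq)\in\bbZ+\ell^k\cO_K$ for all primes $\frq\nmid\ell$ of $KL$ of good reduction.
\end{lemma}

\begin{proof}
Take a good prime of $KL$ whose norm is a prime number $p\neq\ell$. Its Frobenius has integer trace and determinant $p$ on $T$. It is not scalar, since $4p$ is not a square, so $m(\ell)$ is finite.

An endomorphism of $\overline E$ that kills $E_{\ell^k}$ is divisible by $\ell^k$. Thus $\psi(\frq)$ is scalar on $E_{\ell^k}$ exactly when it lies in $\bbZ+\ell^k\cO_K$. By Chebotarev's theorem, the Frobenius elements fill out the image of $\Gamma_{KL}$ in $\End E_{\ell^k}$.
\end{proof}

As just noted, $\cO/\ell^k$ embeds in $\End E_{\ell^k}$. In particular, $\alpha$ is not scalar on $E_\ell$. Set
\[V_k=\End E_{\ell^k}/(\cO/\ell^k),\]
write $[\varphi]\in V_k$ for the class of $\varphi$, and let $B_k\subset V_k$ be the image of $\End_{\Gamma_L}E_{\ell^k}$. Our starting point, like Newton's, is the canonical isomorphism of Skorobogatov and Zarhin \cite[Proposition~3.3]{SZ}, valid for all $k\geq0$:
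\begin{equation}\label{eq:SZ}
\frac{\Br(E\times E)_{\ell^k}}{\Br_1(E\times E)_{\ell^k}}
=\frac{\End_{\Gamma_L}E_{\ell^k}}{(\cO/\ell^k)^{\Gamma_L}}=B_k.
\end{equation}
We compute $B_k$ with the following lemma.

\begin{lemma}\label{lem:cent}
Suppose that $\gamma\in\End T$ is not scalar on $E_\ell$. Then the centraliser of $\gamma$ in $\End E_{\ell^k}$ has $\bbZ/\ell^k$-basis $1,\gamma$, and the quotient of $\End E_{\ell^k}$ by it is isomorphic to $(\bbZ/\ell^k)^2$.
\end{lemma}

\begin{proof}
Some non-zero vector of $T/\ell T$ is not an eigenvector of $\gamma$. Lifting it gives a basis $v,\gamma v$ of $E_{\ell^k}$. Every endomorphism is then uniquely of the form $a+b\gamma+\varphi_0$ with $\varphi_0(v)=0$, and the maps $\varphi_0$ form a copy of $(\bbZ/\ell^k)^2$. If $\varphi_0$ commutes with $\gamma$, it also kills $\gamma v$, so it is zero.
\end{proof}

Taking $\gamma=\alpha$, we find that $V_k\cong(\bbZ/\ell^k)^2$ and
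\begin{equation}\label{eq:test}
b[\varphi]=0\iff b(\alpha\varphi-\varphi\alpha)=0
\qquad(b\in\bbZ/\ell^k,\ \varphi\in\End E_{\ell^k}).
\end{equation}
Recall that $\Gamma_{KL}$ commutes with $\alpha$, whereas $\tau\alpha=\bar\alpha\tau$ for $\tau\in\Gamma_L\setminus\Gamma_{KL}$ \cite[Theorem~II.2.2]{Silverman2}.

\begin{lemma}\label{lem:KL}
An endomorphism $\varphi$ of $E_{\ell^k}$ commutes with $\Gamma_{KL}$ if and only if $\ell^m[\varphi]=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cent}, each $\sigma\in\Gamma_{KL}$ acts on $E_{\ell^k}$ as $a_\sigma+b_\sigma\alpha$. By \eqref{eq:test}, it commutes with $\varphi$ exactly when $b_\sigma[\varphi]=0$. For $j\leq k$, it is scalar on $E_{\ell^j}$ exactly when $\ell^j\mid b_\sigma$. Hence the $b_\sigma$ generate the ideal $(\ell^m)$ of $\bbZ/\ell^k$.
\end{proof}

\subsection{Case I: The base field contains $K$}

\begin{theorem}\label{thm:I}
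If $K\subset L$, then $B_k\cong(\bbZ/\ell^{\min(m,k)})^2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:KL}, $B_k$ is the $\ell^m$-torsion of $V_k\cong(\bbZ/\ell^k)^2$.
\end{proof}

\subsection{Case II: The base field does not contain $K$}

\begin{theorem}\label{thm:II}
Suppose that $K\not\subset L$. Let $\tau\in\Gamma_L\setminus\Gamma_{KL}$ and $k\geq1$.
\begin{enumerate}
\item If $\ell$ is odd or $E_2\neq E_2(L)$, then $B_k$ is the subgroup of $\langle[\tau]\rangle$ of order $\ell^{\min(m,k-\varepsilon)}$. For $k=m+\varepsilon$ it is generated by $[\tau]$.
\item If $\ell=2$ and $E_2=E_2(L)$, then $m\geq1$, $\varepsilon=1$ and $B_k\cong\bbZ/2^{\min(m,k)}\times\bbZ/2$. For $k=m+1$ the first factor is generated by $[\tau]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_k\subset V_k$ be the image of the centraliser of $\tau$. Since $\tau$ and $\Gamma_{KL}$ generate $\Gamma_L$, Lemma~\ref{lem:KL} shows that $B_k$ is the $\ell^m$-torsion of $C_k$. On $T$ we have
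\begin{equation}\label{eq:comm}
\alpha\tau-\tau\alpha=(\alpha-\bar\alpha)\tau=(2\alpha-\Delta)\tau.
\end{equation}
As $\tau$ is invertible, \eqref{eq:test} says that $b[\tau]=0$ exactly when $2b=\Delta b=0$ in $\bbZ/\ell^k$. So $[\tau]$ has order $\ell^{k-\varepsilon}$.

(1) If $m=0$ then $B_k=0$, so assume $m\geq1$. Then $\tau$ is not scalar on $E_\ell$. For odd $\ell$ this is because $[\tau]\neq0$ in $V_1$. For $\ell=2$ the only invertible scalar is $1$, so $\Gamma_{KL}$ acts trivially on $E_2$ and $\tau$ cannot. Lemma~\ref{lem:cent} with $\gamma=\tau$ now gives $C_k=\langle[\tau]\rangle\cong\bbZ/\ell^{k-\varepsilon}$, and (1) follows.

(2) Here $m\geq1$, and $\tau=1+2\beta$ with $\beta\in\End T$. Thus $[\tau]=0$ in $V_1$, which forces $\varepsilon=1$. Halving \eqref{eq:comm} gives $\alpha\beta-\beta\alpha=(\alpha-\Delta/2)\tau$, so $[\beta]$ has order $2^k$ for every $k$, by \eqref{eq:test}. Therefore $\beta$ is not scalar on $E_2$, and $[\beta]$ belongs to a basis of $V_k$. Commuting with $\tau$ modulo $2^k$ means commuting with $\beta$ modulo $2^{k-1}$. Lemma~\ref{lem:cent} with $\gamma=\beta$ gives
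\[C_k=\langle[\beta]\rangle+2^{k-1}V_k\cong\bbZ/2^k\times\bbZ/2.\]
Take the $2^m$-torsion and note that $[\tau]=2[\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left-hand sides of \eqref{eq:SZ} form an increasing chain of subgroups of $\Br(E\times E)/\Br_1(E\times E)$. Their union is the $\ell$-primary part, because the Brauer group of a smooth variety is torsion. Theorems~\ref{thm:I} and~\ref{thm:II} give each term, and the orders become constant exactly at the stated value of $k$.
\end{proof}

\section{Examples over $\bbQ$}\label{sec:ex}

In this section $L=\bbQ$ and $\cO=\cO_K$. Newton bounds $m(\ell)$ by means of ring class fields \cite[Proposition~2.4]{Newton}. We need only the following special case, in which $(\frac{\Delta}{\ell})$ is the Kronecker symbol.

\begin{proposition}\label{prop:bound}
If $m=m(\ell)\geq1$, then $\ell^{m-1}\bigl(\ell-(\frac\Delta\ell)\bigr)\leq\frac12|\cO_K^\times|$. For odd $\ell$ this forces $K=\bbQ(\zeta_3)$, $\ell=3$ and $m=1$.
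\end{proposition}

\begin{proof}
Every ray class contains infinitely many primes. So each element of $(\cO_K/\ell^m)^\times$ is represented by a generator of a good prime $\frq$. That generator is a unit times $\psi(\frq)$, and $\psi(\frq)\in\bbZ+\ell^m\cO_K$ by Lemma~\ref{lem:m}. Hence $\cO_K^\times/\{\pm1\}$ maps onto $(\cO_K/\ell^m)^\times/(\bbZ/\ell^m)^\times$. Comparing orders gives the inequality.

Its right-hand side is $3$ for $\bbQ(\zeta_3)$, $2$ for $\bbQ(i)$ and $1$ otherwise. For odd $\ell$, the left-hand side is at least $4$ unless $\ell^m=3$. In that case it is at least $2$, and equals $4$ for $\bbQ(i)$.
\end{proof}

\begin{example}\label{ex:i}
Let $E$ be $y^2=x^3+x$, so $K=\bbQ(i)$. The points of order $2$ are $(0,0)$ and $(\pm i,0)$, and Proposition~\ref{prop:bound} then gives $m(2)=1$. The transcendental Brauer group of $E\times E$ is therefore $\bbZ/2$. However, complex conjugation and the endomorphism $i$ agree on $E_2$, so $\Br(E\times E)_2/\Br_1(E\times E)_2=0$. Thus the level $2^{m+1}$ in Theorem~\ref{thm:main} is necessary. The statement of \cite[Theorem~2.13]{Newton} has $2^m$ in this case, although its proof arrives at $2^{m+1}$. The isomorphism type stated there is correct.
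\end{example}

\begin{example}\label{ex:zeta}
Let $E$ be $y^2=x^3+D$ with $D\in\bbQ^\times$, so $K=\bbQ(\zeta_3)$. By Proposition~\ref{prop:bound}, $m(\ell)\leq1$ for $\ell\leq3$ and $m(\ell)=0$ otherwise. For $\ell\leq3$ the invertible scalars are $\pm1$, so $m(\ell)=1$ exactly when all points of order $\ell$ have $x$-coordinate in $K$. These coordinates are the roots of $x^3+D$ for $\ell=2$, and of $x(x^3+4D)$ for $\ell=3$. Hence
\[m(2)=1\iff D\in\bbQ^{\times3},\qquad m(3)=1\iff 4D\in\bbQ^{\times3}.\]
\end{example}

\section{The Brauer group of the Kummer surface}\label{sec:Kum}

Let $A=E\times E$ and $X=\Kum(A)$ over $\bbQ$. We use two results of Skorobogatov and Zarhin.
\begin{itemize}
\item[(K1)] If $H^1(\bbQ,\cO)=0$, then $\Br_1(X)=\Br(\bbQ)$ \cite[Proposition~1.4]{SZ}.
\item[(K2)] Pull-back embeds $\Br(X)_n/\Br_1(X)_n$ in $\Br(A)_n/\Br_1(A)_n$. For odd $n$ this map is bijective, and pull-back identifies $\Br(X)_n$ with the subgroup of $\Br(A)_n$ fixed by $[-1]^*$ \cite[Theorem~2.4 and its proof]{SZ}.
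\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By Theorem~\ref{thm:main}, a transcendental class of odd order exists exactly when $m(\ell)\geq1$ for some odd $\ell$. By Proposition~\ref{prop:bound} this requires $\cO_K=\bbZ[\zeta_3]$, so that $j(E)=0$ and $E$ has the form $y^2=x^3+D$. By Example~\ref{ex:zeta} the condition is then $D=2c^3$ for some $c\in\bbQ^\times$.

For such $D$ we have $m(3)=1$ and $m(\ell)=0$ for $\ell\neq3$. Hence $\Br(A)/\Br_1(A)=\Br(A)_3/\Br_1(A)_3\cong\bbZ/3$, and (K2) gives the same for $X$. Finally, $\Gamma_\bbQ$ permutes the basis $\zeta_3,\zeta_3^2$ of $\cO_K$. So $H^1(\bbQ,\cO_K)=0$ by Shapiro's lemma, and (K1) applies.
\end{proof}

\section{The obstruction to weak approximation}\label{sec:BM}

Let $X$ and $\cA$ be as in Theorem~\ref{thm:BM}. For each $c\in\bbQ^\times$ there is a quotient map
\[\pi_c:E^c\times E^c\dashrightarrow X,\qquad
\bigl((x_1,y_1),(x_2,y_2)\bigr)\mapsto(x_1/c,\ x_2/c,\ y_1y_2/c^3),\]
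defined away from the sixteen $2$-torsion points. Let $\theta$ be complex conjugation on $E^c_3$. By Theorem~\ref{thm:main}, it is $\Gamma_\bbQ$-equivariant and represents a non-zero transcendental class. For a prime $p$ and $P\in E^c(\bbQ_p)$, let $\chi_P\in H^1(\bbQ_p,E^c_3)$ be the Kummer class. The cup product and the Weil pairing define a bilinear form
\[\langle P,Q\rangle=\chi_P\cup\theta_*\chi_Q\in\Br(\bbQ_p)_3\]
on $E^c(\bbQ_p)/3$.

Evaluation by cup products comes from \cite[\S3]{SZ} and \cite[\S5.1]{IS}. We follow \cite[\S5]{Newton} in varying the twist $c$ and in restricting to the diagonal.

\begin{lemma}\label{lem:alt}
The form $\langle\ ,\ \rangle$ is alternating. Moreover, $\ev_{\cA,p}(\pi_c(P,Q))=\pm\langle P,Q\rangle$, with a sign depending only on $c$.
\end{lemma}

\begin{proof}
Let $\xi\in H^1_{\et}(E^c,E^c_3)$ be the class of the torsor $[3]:E^c\to E^c$, and let $p_1,p_2$ be the projections of $E^c\times E^c$. The class $\cB=p_1^*\xi\cup p_2^*\theta_*\xi\in\Br(E^c\times E^c)_3$ takes the value $\langle P,Q\rangle$ at $(P,Q)$. By \cite[Lemma~3.1]{SZ}, it corresponds under \eqref{eq:SZ} to $\pm[\theta]\neq0$. It is fixed by $[-1]^*$, which negates both factors. By (K2), $\cB=\pi_c^*\cA_c$ for some $\cA_c\in\Br(X)_3\setminus\Br(\bbQ)$. This is the class constructed in the corrigendum to \cite{Newton}.

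On the diagonal, $\pi_c$ factors through $E^c/\{\pm1\}=\bbP^1_\bbQ$. The image is the curve $x=t$, $u=x^3+2$, which passes through $R_0$. As $\Br(\bbP^1_\bbQ)=\Br(\bbQ)$, the restriction of $\cB$ to the diagonal is the constant $\cA_c(R_0)$. This constant is zero, since $\xi$ vanishes at the origin. Hence $\langle P,P\rangle=0$ for all $P$, and $\cA_c=\pm\cA$ by Theorem~\ref{thm:Q}.
\end{proof}

\begin{proposition}\label{prop:away}
The map $\ev_{\cA,v}$ is zero for $v\neq3$.
\end{proposition}

\begin{proof}
Since $\Br(\bbR)_3=0$, we may take $v=p$ finite. Evaluation is locally constant, so it suffices to treat the dense set of points $(x,t,u)$ with $u\neq0$. Choose $c\in\bbQ^\times$ such that $c(x^3+2)$ is a square in $\bbQ_p$. The point is then $\pi_c(P,Q)$ with $P,Q\in E^c(\bbQ_p)$, and we must show that $\langle P,Q\rangle=0$.

The group $E^c(\bbQ_p)$ has a subgroup of finite index isomorphic to $\bbZ_p$ \cite[VII.6.3]{Silverman1}. So $E^c(\bbQ_p)/3$ has the same order as $E^c_3(\bbQ_p)$. If this order is at most $3$, the alternating form vanishes. Otherwise all of $E^c_3$ is defined over $\bbQ_p$. Then $\mu_3\subset\bbQ_p$, so $p\geq5$. The point $(0,\sqrt{2c^3})\in E^c_3$ shows that $\ord_p(c)$ is even, so $E^c$ has good reduction. The classes $\chi_P$ and $\theta_*\chi_Q$ are therefore unramified, and their cup product comes from $H^2(\widehat\bbZ,\mu_3)=0$.
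\end{proof}

At $3$ we use the Fermat cubic $E=E^{-6}$, with equation $y^2=x^3-432$. Over $\bbQ_3$ it is isomorphic to the twist chosen by Newton. A single norm residue symbol replaces her analysis of a division polynomial of degree $9$.

\begin{proposition}\label{prop:three}
The map $\ev_{\cA,3}$ is onto $\Br(\bbQ_3)_3$.
\end{proposition}

\begin{proof}
Write $E_3=Z\oplus M$, where $Z$ is generated by $S=(12,36)$ and $M$ by $(0,12\sqrt{-3})$. Accordingly, write $\chi_P=(a_P,b_P)$. Since $\theta$ is $1$ on $Z$ and $-1$ on $M$, the map $\theta-1$ is the projection onto $M$. Tate's local duality theorem \cite[I.3]{Milne} gives $\chi_P\cup\chi_Q=0$ for all $P,Q\in E(\bbQ_3)$. The Weil pairing $e$ is trivial on $M\times M$, so
\[\langle P,Q\rangle=\chi_P\cup(\theta-1)_*\chi_Q=a_P\cup b_Q.\]
Identify $Z$ with $\bbZ/3$ using $S$, and $M$ with $\mu_3$ using $e(\,\cdot\,,S)$. Then $a_P$ is a cubic character of $\Gamma_{\bbQ_3}$ and $b_Q\in\bbQ_3^\times/\bbQ_3^{\times3}$. Their cup product vanishes exactly when $b_Q$ is a norm from the field cut out by $a_P$.

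Take $P=(1,\sqrt{-431})$, which lies in $E(\bbQ_3)$ because $-431\equiv1\pmod3$. The character $a_P$ gives the Galois action on the fibre over $P$ of the isogeny $E/M\to E$ induced by $[3]$. This is the standard $3$-isogeny
\[\{y^2=x^3+16\}\to E,\qquad(x,y)\mapsto\Bigl(\frac{x^3+64}{x^2},\ \frac{y(x^3-128)}{x^3}\Bigr).\]
On the fibre we have $x^3-x^2+64=0$, and this polynomial is irreducible modulo $3$. So $a_P$ cuts out the unramified cubic extension of $\bbQ_3$.

Take $Q=(12,-36)$. The tangent line at $S$ gives a function $f=y-6x+36$ with divisor $3(S)-3(O)$. Then $f\circ[3]$ is a constant times a cube in $\bbQ(E)$ \cite[III.8]{Silverman1}. Its leading term at $O$ is $(3x/y)^{-3}$, so in fact $f\circ[3]=g^3$ with $g\in\bbQ(E)$. If $3R=Q$, the definition of the Weil pairing gives $e(\sigma R-R,S)=\sigma(g(R))/g(R)$ for $\sigma\in\Gamma_{\bbQ_3}$. Hence $b_Q$ is the class of $g(R)^3=f(Q)=-72$.

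As $\ord_3(-72)=2$, this is not a norm from the unramified cubic extension. Thus $\langle P,Q\rangle\neq0$. By Lemma~\ref{lem:alt}, $\cA$ takes three distinct values at the points $\pi_{-6}(nP,Q)$ for $n=0,1,2$.
\end{proof}

By Theorem~\ref{thm:Q}, the class $\cA$ generates $\Br(X)$ modulo constants, and $R_0$ gives a point of $X$ over every completion. Propositions~\ref{prop:away} and~\ref{prop:three} therefore prove Theorem~\ref{thm:BM}.

\end{document}
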